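\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\renewcommand{\Pr}{{\bf Pr}}
\newcommand{\E}{{\bf E}}
\newcommand{\br}{{\boldsymbol{r}}}

\begin{document}
\title{A Counting Proof of the $\Omega(\log n)$ Lower Bound for Estimating the Number of Defective Items}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Among $n$ items, an unknown set $I$ is defective. A {\it group test} names a set $Q$ of items and reveals whether $Q$ meets $I$. Bshouty and Harcos, and independently Cheung, Hatami and Ostuni, showed that a non-adaptive randomized algorithm needs $\Omega(\log n/\log\alpha)$ tests to estimate $|I|$ within a factor $\alpha=1+\Omega(1)$.

We prove this theorem in a few lines. Along a chain of nested defective sets, $s$ fixed tests have at most $s+1$ different outcome vectors, and the bound follows by linearity of expectation. The proof uses neither random inputs nor tail estimates, and it applies to arbitrary monotone tests.
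\end{abstract}

\section{Introduction}

In group testing, a set $X$ of $n$ items contains an unknown set $I$ of defective items. Information about $I$ comes from {\it tests}. A test is a set $Q\subseteq X$, and it is {\it positive} if $Q\cap I\neq\emptyset$ and {\it negative} otherwise.

The model goes back to Dorfman's work on blood screening~\cite{D43}, and its many later uses are surveyed in~\cite{AJS19,DH00}. An algorithm is {\it adaptive} if it may look at earlier outcomes before choosing a test. It is {\it non-adaptive} if it chooses all its tests in advance, so that they can be run in parallel.

We study non-adaptive {\it $\alpha$-estimation}, the task of finding an integer $D$ with $|I|\le D<\alpha|I|$. For constant $\alpha$, a randomized algorithm of Bshouty~\cite{Bshouty19} does this with $O(\log n)$ tests. Earlier, Damaschke and Sheikh Muhammad~\cite{DM10b} had used $O(\log n)$ tests to obtain an estimate that is at least $|I|$ with high probability and has expectation $O(|I|)$.

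Damaschke and Sheikh Muhammad~\cite{DM10,DM10b} also proved that $\Omega(\log n)$ tests are necessary when items are placed in tests independently, and they conjectured the same bound for all algorithms. Ron and Tsur~\cite{RT16} and Bshouty~\cite{Bshouty19} obtained $\Omega(\log n/\log\log n)$, and Bshouty~\cite{Bshouty23} replaced the denominator by any fixed iterate of the logarithm. The conjecture was settled by Bshouty and Harcos~\cite{BH23} and, independently, by Cheung, Hatami and Ostuni. The two works were merged in~\cite{BCHHO25}.

The proofs in~\cite{BH23} and~\cite{BCHHO25} both draw the defective set at random and show that a test is predictable unless its size is close to $n/|I|$. In~\cite{BH23}, an inequality on the sorted test sizes and their reciprocals shows that, at most scales of $|I|$, all the tests are predictable at once. The proof in~\cite{BCHHO25} is the simplest earlier one known to us. It couples two input distributions and bounds the total variation distance between the resulting outcomes. For each test it splits the scales into three ranges and sums Markov and Chernoff bounds for the hypergeometric distribution. Bshouty~\cite{Bshouty26} recently used an entropy version of this calculation for a related detection problem.

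This paper shows that none of these estimates is needed. We give a new proof of the theorem of~\cite{BH23,BCHHO25}, with an explicit constant.

\begin{theorem}\label{TH1}
Let $1<\alpha\le n$. If a non-adaptive randomized algorithm with $s$ tests $\alpha$-estimates the number of defective items with probability at least $2/3$, then
$$s\ge\frac{\log n}{6\log(2\alpha)}.$$
Hence $s=\Omega(\log n/\log\alpha)$ whenever $\alpha=1+\Omega(1)$, and $s=\Omega(\log n)$ for constant~$\alpha$.
\end{theorem}

The proof runs the algorithm on one fixed chain of sets. For $\alpha=2$ the chain is
$$\{1\}\subset\{1,2\}\subset\{1,\ldots,4\}\subset\{1,\ldots,8\}\subset\cdots.$$
No estimate is correct for two of these sets. As we move up the chain, a positive test stays positive. So, for each random seed, the output changes at most $s$ times and is correct on at most $s+1$ of the sets. On average, however, it must be correct on two thirds of them.

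Several ingredients come from earlier work. Geometrically spaced sizes are used in both~\cite{BH23} and~\cite{BCHHO25}. The proof in~\cite{BH23} takes a random nested {\it pair} of sets and uses that a test positive on the smaller set is positive on the larger. The closest idea is in~\cite{BCHHO25}, where the probabilities that one test separates two neighboring scales are shown to sum to $O(1)$. That a monotone function changes value at most once along a chain is folklore; it underlies, for example, Markov's bound on negations in circuits~\cite{M58} and the mind-change technique for bounded queries~\cite{Beigel91}. Our contribution is to place all the scales on a single chain, so that this fact replaces the probabilistic analysis. We are not aware of an earlier use of this argument for the estimation problem.

Section~\ref{Sec2} fixes the model, Section~\ref{Sec3} proves the one lemma we need, and Section~\ref{Sec4} deduces Theorem~\ref{TH1}. The Appendix, on which the proof does not depend, extends the result to all monotone tests.

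\section{Definitions and Notation}\label{Sec2}

We write $[m]=\{1,\ldots,m\}$ and take $X=[n]$. Logarithms are binary.

A {\it deterministic non-adaptive algorithm} ${\cal C}$ with $s$ tests consists of at most $s$ fixed subsets of $X$ and a rule that maps their outcomes to an integer. Its output on the defective set $I$ is denoted ${\cal C}(I)$. We call ${\cal C}$ {\it correct on} $I$ if
$$|I|\le{\cal C}(I)<\alpha|I|.$$

A {\it randomized} non-adaptive algorithm ${\cal A}$ with $s$ tests draws a seed $\br$, whose distribution does not depend on $I$, and runs a deterministic non-adaptive algorithm ${\cal A}_\br$ with $s$ tests. The seed contains all the random choices, including those used to compute the output. The running time is unrestricted. We say that ${\cal A}$ {\it $\alpha$-estimates the number of defective items with probability at least $p$} if
$$\Pr_\br[{\cal A}_\br\text{ is correct on }I]\ge p$$
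for every nonempty $I\subseteq X$.\footnote{The condition $\alpha\le n$ in Theorem~\ref{TH1} excludes only a degenerate case. If $\alpha>n$, the constant output $n$ is correct on every nonempty set. If the algorithm is also required to output $0$ on $I=\emptyset$, then it needs at least one test, which already exceeds $\log n/\log\alpha$.}

\section{Preliminary Results}\label{Sec3}

The following lemma limits what a deterministic algorithm can do on a chain.

\begin{lemma}\label{Chain}
Let $\alpha>1$, and let $I_1\subset\cdots\subset I_k\subseteq X$ be nonempty sets with $|I_{j+1}|\ge\alpha|I_j|$ for all $j<k$. A deterministic non-adaptive algorithm ${\cal C}$ with $s$ tests is correct on at most $s+1$ of these sets.
\end{lemma}

\begin{proof}
Let $P_j$ be the set of tests of ${\cal C}$ that are positive on $I_j$. Since the sets $I_j$ are nested, $P_1\subseteq\cdots\subseteq P_k$. If ${\cal C}$ is correct on both $I_i$ and $I_j$, where $i<j$, then
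$${\cal C}(I_i)<\alpha|I_i|\le|I_j|\le{\cal C}(I_j).$$
The positive tests determine the output, so $P_i\ne P_j$, and hence $|P_i|<|P_j|$. Thus the sets $I_j$ on which ${\cal C}$ is correct have distinct values $|P_j|\in\{0,1,\ldots,s\}$.\qed
\end{proof}

\section{The Lower Bound}\label{Sec4}

It remains to average Lemma~\ref{Chain} over the seed.

\medskip
\noindent
{\bf Theorem~\ref{TH1}.}
{\em Let $1<\alpha\le n$. If a non-adaptive randomized algorithm with $s$ tests $\alpha$-estimates the number of defective items with probability at least $2/3$, then
$$s\ge\frac{\log n}{6\log(2\alpha)}.$$
Hence $s=\Omega(\log n/\log\alpha)$ whenever $\alpha=1+\Omega(1)$, and $s=\Omega(\log n)$ for constant~$\alpha$.}

\begin{proof}
Call the algorithm ${\cal A}$. Put $\beta=\lceil\alpha\rceil$ and $k=\lfloor\log n/\log\beta\rfloor+1$, and let $I_j=[\beta^{j-1}]\subseteq X$ for $j\in[k]$. Lemma~\ref{Chain} applies to this chain for every value of the seed. By linearity of expectation,
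\begin{equation}\label{Avg}
\frac{2k}{3}\le\sum_{j=1}^k\Pr_\br[{\cal A}_\br\text{ is correct on }I_j]
=\E_\br\bigl[\,|\{j:{\cal A}_\br\text{ is correct on }I_j\}|\,\bigr]\le s+1.
\end{equation}
Since $\beta\le n$, we have $k\ge2$. Together with $\beta\le2\alpha$, this gives
$$s\ge\frac{2k}{3}-1\ge\frac k6\ge\frac{\log n}{6\log(2\alpha)}.$$
Finally, $\log(2\alpha)=1+\log\alpha=O(\log\alpha)$ when $\alpha=1+\Omega(1)$.\qed
\end{proof}

\section*{Appendix}

The lower bound of~\cite{BCHHO25} is stated more generally than Theorem~\ref{TH1}. There a test $Q$ is positive when $|Q\cap I|\ge\lambda$ for a fixed threshold $\lambda$, it is promised that $L\le|I|\le U$, and the output may equal $\alpha|I|$. The bound is then $\Omega(\log(U/L)/\log\alpha)$ for $\alpha=1+\Omega(1)$.

The chain argument gives this too. Call a function $f:2^X\to\{0,1\}$ a {\it monotone test} if $f(I)\le f(J)$ whenever $I\subseteq J$. Threshold tests are monotone, even if each test has its own threshold. We assume $U>\alpha L$, since otherwise the constant output $U$ is always valid.

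\begin{theorem}\label{TH2}
Let $\alpha>1$, and let $L,U\in[n]$ satisfy $U>\alpha L$. Suppose that a non-adaptive randomized algorithm makes monotone tests and, for every $I$ with $L\le|I|\le U$, returns a value in $[\,|I|,\alpha|I|\,]$ with probability at least $2/3$. Then its expected number of tests is at least
$$\frac{\log(U/L)}{6\log(2\alpha)}.$$
\end{theorem}

\begin{proof}
Put $d_1=L$ and $d_{j+1}=\lfloor\alpha d_j\rfloor+1$, so that $\alpha d_j<d_{j+1}\le2\alpha d_j$. Let $k$ be the largest index with $d_k\le U$. Then $k\ge2$ because $U>\alpha L$, and $k>\log(U/L)/\log(2\alpha)$ because $U<d_{k+1}\le(2\alpha)^kL$.

Fix a seed $r$, and let $s_r$ be the number of tests made with this seed. Along the chain $[d_1]\subset\cdots\subset[d_k]$ each test changes value at most once, so there are at most $s_r+1$ different outputs. The intervals $[d_j,\alpha d_j]$ are pairwise disjoint, so the algorithm succeeds on at most $s_r+1$ sets of the chain. Averaging as in~(\ref{Avg}) gives $\E_\br[s_\br]\ge 2k/3-1\ge k/6$.\qed
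\end{proof}

\end{document}
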